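\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{athm}{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{conjecture}[mydef]{Conjecture}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{notation}[mydef]{Notation}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{question}[mydef]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rk}[1]{\|#1\|}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\bz}{\bar{z}}

\title[Galvin--Hajnal ranks and categoricity]{Galvin--Hajnal ranks and the threshold in Shelah's categoricity conjecture}
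\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cardinal at which an abstract elementary class (AEC) becomes categorical can depend on the combinatorics of $\omega_1$. Write $\rk{\gamma}$ for the Galvin--Hajnal rank, modulo countable sets, of the constant function on $\omega_1$ with value $\gamma$. We prove in ZFC:

\begin{athm}\label{abstract-thm}
Let $\omega_1 \le \gamma < (2^{\aleph_0})^+$ and $\omega \cdot \gamma = \gamma$. There is an AEC $\K$ with $\LS(\K) = \aleph_0$ and amalgamation in $\aleph_0$ which is categorical in an infinite cardinal $\lambda$ if and only if $\lambda = \aleph_0$ or $\lambda > \beth_{\rk{\gamma}}$.
\end{athm}

Thus Shelah's categoricity conjecture with the Hanf number as threshold, recently refuted under the continuum hypothesis (CH), fails whenever $2^{\aleph_0}$ has cofinality $\omega_1$. Moreover the correct threshold is not controlled by the reals:

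\begin{athm}\label{abstract-thm-2}
Assume CH. There is a single AEC $\K$ with $\LS(\K) = \aleph_0$ such that:
\begin{enumerate}
\item Under Chang's conjecture, $\K$ is categorical in every $\lambda > \beth_{\omega_2}$.
\item For each ordinal $\nu \ge \omega_1$, there is a cardinal-preserving forcing extension with no new reals in which $\K$ is categorical on a tail of cardinals but not in $\beth_\nu$.
\end{enumerate}
\end{athm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shelah's generalization of Morley's theorem to AECs\footnote{We take the basic definitions, as in \cite{baldwin}, for granted.} was conjectured in two forms \cite[N.4.2, N.4.3]{shelahbook}. The eventual form asks for \emph{some} threshold above which categoricity transfers. The stronger form names the threshold.

\begin{notation}
Let $\cont := 2^{\aleph_0}$ and $h(\lambda) := \beth_{(2^\lambda)^+}$. Given an AEC $\K$, put $H_1 := h(\LS(\K))$ and $H_2 := h(H_1)$.
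\end{notation}

\begin{conjecture}[Shelah's categoricity conjecture]\label{conj}
An AEC categorical in some $\lambda \ge H_1$ is categorical in all $\lambda' \ge H_1$.
\end{conjecture}

For classes with amalgamation there is much positive evidence. Vasey obtained the threshold $H_2$ for tame classes with primes \cite{primes}, and then $H_1$ for $\LS(\K)$-tame classes with primes \cite{downward}. If $2^\theta < 2^{\theta^+}$ for all $\theta$, amalgamation alone gives Conjecture \ref{conj} \cite{spectrum, multidim}. For arbitrary AECs, two recent preprints of OpenAI give the following.

\begin{fact}[\cite{oai-eventual}]\label{eventual-fact}
For each infinite $\theta$ there is a cardinal $\mu(\theta)$ such that any AEC $\K$ with $\LS(\K) \le \theta$ which is categorical in some $\lambda \ge \mu(\theta)$ is categorical in all $\lambda' \ge \mu(\theta)$.
\end{fact}

\begin{fact}[\cite{oai-ch}]\label{ch-fact}
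Under CH, there is an AEC with L\"owenheim--Skolem number $\aleph_0$ which is categorical in all $\lambda \ge h(\aleph_1)$ but not in $H_1 = \beth_{\omega_2}$.
\end{fact}

Neither fact is used in our proofs. Together they raise the question of where the least threshold $\mu(\aleph_0)$ lies. Fact \ref{ch-fact} exhibits a failure at the one cardinal $H_1$, under CH. It is compatible with the conjecture becoming true once $H_1$ is replaced by $H_1^+$, or by $\beth_{\cont^{++}}$. We show that no such repair is provable. The reason is that the threshold is bounded below by an invariant from cardinal arithmetic \cite{galvin-hajnal}:

\begin{defin}\label{rank-def}
For ordinal-valued functions $f, g$ on $\omega_1$, write $g <^* f$ if $g(\xi) < f(\xi)$ for all but countably many $\xi$. This relation is transitive and well-founded. The \emph{Galvin--Hajnal rank} of $f$ is $\rk{f} := \sup\{\rk{g} + 1 \mid g <^* f\}$. An ordinal is identified with the corresponding constant function.
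\end{defin}

\textbf{Main Theorem \ref{main-thm}.}
Let $\omega_1 \le \gamma < \cont^+$ and $\omega \cdot \gamma = \gamma$. There is an AEC $\K$ with $\LS(\K) = \aleph_0$ and amalgamation in $\aleph_0$ which is categorical in an infinite $\lambda$ if and only if $\lambda = \aleph_0$ or $\lambda > \beth_{\rk{\gamma}}$.

In Section \ref{threshold-sec} we deduce the following.
\begin{enumerate}
\item If $\cf(\cont) = \omega_1$, then $\mu(\aleph_0) > \beth_\alpha$ for every $\alpha$ below the ordinal product $\cont^+ \cdot \cont^+$. So the failure of Conjecture \ref{conj} is not confined to its endpoint, and it requires no instance of the generalized continuum hypothesis (GCH).
\item Under CH, $\mu(\aleph_0)$ can be forced above $\beth_\nu$, for any given $\nu$, without adding reals or collapsing cardinals.
\item Categoricity of a fixed AEC in $H_1^+$ can follow from Chang's conjecture and be destroyed by a forcing that preserves the reals, the cardinals and the continuum function.
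\end{enumerate}

Here is an outline of the proof. A model consists of a set $I$ of points and, for each finite $t \subseteq I$, an $\omega \times I$ matrix of bits. The matrix is only defined up to finitely many changes in each row and finitely many changes in each column. Any countable set of columns can then be erased. However a column lying outside a submodel has a well-defined \emph{color} over that submodel, so the ordering of the class can put restrictions on colors. We require that a new column is either zero or colors the old points with ordinal tags that decrease along homogeneous sets. A model with countably many nonzero columns in each matrix is determined by its cardinality. In any other model, $\aleph_1$ columns turn the tags into functions on $\omega_1$ that decrease under $<^*$. This is possible exactly when $|I| \le \beth_{\rk{\gamma}}$.

The matrices of torsors, the use of the ordering to test new columns, and the idea of simulating large ordinals by functions on $\omega_1$ all come from \cite{oai-ch}. Torsors for groups of finitely supported functions go back in this subject to Hart and Shelah \cite{hart-shelah}, and bounding the size of a model by ranks of homogeneous sets goes back to Morley \cite{morley}. In \cite{oai-ch} the columns form a separate linear order of size at most $\aleph_1$, and the tags come from a fixed $<^*$-increasing $\omega_2$-sequence. Here every point is a column, the zero color takes over the role of the order, and the entire well-founded relation $<^*$ is used. These changes give the exact spectrum, as well as amalgamation in $\aleph_0$.

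Let us say plainly where this falls short. We do \emph{not} refute Conjecture \ref{conj} in ZFC: if $2^{\aleph_0} = 2^{\aleph_1}$, all our examples satisfy it (Remark \ref{limit-rmk}). We give no upper bound on $\mu(\aleph_0)$. We also do not decide whether Conjecture \ref{conj} is a theorem of ZFC for classes with amalgamation in all cardinals.

\section{The class}

We start with the properties of the rank that will be needed. By transitivity of $<^*$, every ordinal below $\rk{f}$ is the rank of some $g <^* f$. Changing countably many values does not affect the rank, so if $f$ takes values in $\gamma$, or is the constant $\gamma > 0$, we may take $g : \omega_1 \to \gamma$. Ordinal operations on functions are computed pointwise.

\begin{lem}\label{rank-arith}
For every function $f$ and ordinal $\beta$, we have $\rk{\beta + f} \ge \rk{\beta} + \rk{f}$ and $\rk{\omega \cdot f} \ge \omega \cdot \rk{f}$.
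\end{lem}
\begin{proof}
Both are by induction on $\rk{f}$. For the first, $\rk{\beta + f} \ge \rk{\beta}$, and $g <^* f$ implies $\beta + g <^* \beta + f$. For the second, let $g <^* f$. Then $\omega \cdot g <^* \omega \cdot g + 1 <^* \omega \cdot g + 2 <^* \cdots <^* \omega \cdot f$. Hence $\rk{\omega \cdot f} \ge \rk{\omega \cdot g} + \omega \ge \omega \cdot (\rk{g} + 1)$. Take the supremum over $g$.
\end{proof}

Until the end of Section \ref{spectrum-sec}, we assume:

\begin{hypothesis}\label{hyp}
$\omega_1 \le \gamma < \cont^+$, $\omega \cdot \gamma = \gamma$, and $\delta := \rk{\gamma}$.
\end{hypothesis}

\begin{lem}\label{delta-lem}
We have $\gamma \le \delta$ and $|\delta| \le 2^{\aleph_1}$. If $\alpha < \delta$, then $\omega \cdot (\alpha + 2) < \delta$. In particular, $\delta$ is a limit ordinal.
\end{lem}
\begin{proof}
The constant functions show that $\gamma \le \delta$. Each $\alpha < \delta$ is the rank of some $g : \omega_1 \to \gamma$, and there are $2^{\aleph_1}$ such functions. Since $\gamma = \omega \cdot \gamma$ is a limit ordinal, $\omega \cdot (g + 2)$ also takes values in $\gamma$. So its rank is below $\delta$, and by Lemma \ref{rank-arith} that rank is at least $\omega \cdot (\alpha + 2)$.
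\end{proof}

For a set $X$, we view $\fin{X}$ as a group under symmetric difference. A \emph{torsor} for a group is a nonempty set on which the group acts freely and transitively. Actions are written additively, and $[\varphi] \in \mathbb{Z}/2$ is the truth value of $\varphi$.

\begin{defin}\label{basic-def}
A \emph{basic structure} $M$ is the disjoint union of:
\begin{enumerate}
\item an infinite set $I = I^M$ and a copy of $\fin{I}$;
\item for each nonempty $t \in \fin{I}$ and $n < \omega$, a torsor $Z_{t,n}$ for $\fin{I}$;
\item for each nonempty $t \in \fin{I}$ and $b \in I$, a torsor $W_{t,b}$ for $\fin{\omega}$.
\end{enumerate}
It is equipped with bits $e(z,w) \in \mathbb{Z}/2$, for $z \in Z_{t,n}$ and $w \in W_{t,b}$, satisfying
\[
e(z + u, w + v) = e(z,w) + [b \in u] + [n \in v] \qquad (u \in \fin{I},\ v \in \fin{\omega}).
\]
The vocabulary is countable and relational. It has unary predicates for $I$, for each $[I]^k$, for each $\bigcup_t Z_{t,n}$, and for $\bigcup_{t,b} W_{t,b}$. It has relations for membership, for the maps $z \mapsto t$, $w \mapsto t$ and $w \mapsto b$, for the action of $\fin{I}$, for the action of each $v \in \fin{\omega}$, and for ``$e(z,w) = 1$''. The relations have no other instances.
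\end{defin}

A basic structure $M$ has cardinality $|I^M|$. Suppose $M \subseteq N$ are both basic. The predicates for $[I]^k$ ensure that a finite set in $M$ has the same members in $N$. It follows that, for $t$ and $b$ from $M$, the set $Z^M_{t,n}$ is an orbit of $\fin{I^M}$ in $Z^N_{t,n}$, and $W^M_{t,b} = W^N_{t,b}$.

\begin{notation}\label{coord-notation}
Let $I$ be infinite, and let $a$ assign some $a_{t,b} \in 2^\omega$ to each nonempty $t \in \fin{I}$ and $b \in I$. We write $M(I,a)$ for the basic structure in which each torsor is a copy of its group and
\[
e(u,v) = a_{t,b}(n) + [b \in u] + [n \in v] \qquad (u \in Z_{t,n},\ v \in W_{t,b}).
\]
Choosing an origin in each torsor identifies any basic structure with some $M(I,a)$.
\end{notation}

\begin{defin}
Let $\Gamma$ be $2^\omega$ modulo equality off a finite set, and let $0 \in \Gamma$ be the class of the zero sequence. A \emph{choice of rows} in a basic structure is a family $\bz$ of elements $z_{t,n} \in Z_{t,n}$. Given $\bz$, the \emph{color} $c_t(b) \in \Gamma$ is the class of $\langle e(z_{t,n}, w) : n < \omega \rangle$, where $w \in W_{t,b}$.
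\end{defin}

\begin{lem}\label{color-lem} \
\begin{enumerate}
\item The color $c_t(b)$ does not depend on $w$.
\item\label{color-2} For fixed $t$, two choices of rows give the same $c_t(b)$ for all but countably many $b$.
\item\label{color-3} Let $M \subseteq N$ be basic, $t \subseteq I^M$, and $b \in I^N \setminus I^M$. Then $c_t(b)$, computed in $N$ with rows from $M$, does not depend on the choice of these rows.
\end{enumerate}
\end{lem}
\begin{proof}
Translating $w$ changes only finitely many bits. Replacing each $z_{t,n}$ by $z_{t,n} + u_n$ changes no bit of column $b$ unless $b \in \bigcup_{n} u_n$. This set is countable, and it is contained in $I^M$ if both choices are made in $M$.
\end{proof}

As $|\Gamma| = \cont \ge |\gamma|$, we may fix an injection of $\cont \times \gamma$ into $\Gamma \setminus \{0\}$. We call the elements of its range \emph{labels} and identify them with the corresponding pairs. The \emph{tag} of a label is its second coordinate.

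A function $c$ on nonempty finite sets is \emph{homogeneous on $u$} if, for nonempty $s \subseteq u$, the value $c(s)$ depends only on $|s|$.

\begin{defin}\label{adm-def}
Let $t$ be finite. A function $c$ from the nonempty subsets of $t$ to $\Gamma$ is \emph{admissible} if it is constantly $0$, or else both of the following hold:
\begin{enumerate}
\item All values of $c$ are labels.
\item If $u \subseteq u' \subseteq t$, $|u| = 2^m$, $|u'| = 2^{m+1}$, and $c$ is homogeneous on $u'$, then the tag of $c(u')$ is smaller than the tag of $c(u)$.
\end{enumerate}
Given a choice of rows, a point $b$ is \emph{exceptional for $t$} if the function $s \mapsto c_s(b)$, on nonempty $s \subseteq t$, is not admissible.
\end{defin}

\begin{defin}\label{k-def}
$\K = \K^\gamma$ is the class of basic structures in which each nonempty finite $t \subseteq I$ has only countably many exceptional points.

For $M, N \in \K$, we let $M \lea N$ if $M \subseteq N$ and, when rows are chosen in $M$, no $b \in I^N \setminus I^M$ is exceptional for any nonempty finite $t \subseteq I^M$.
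\end{defin}

By Lemma \ref{color-lem}, neither condition depends on the choice of rows. Every countable basic structure is in $\K$.

\begin{prop}\label{aec-prop}
$\K$ is an AEC and $\LS(\K) = \aleph_0$.
\end{prop}
\begin{proof}
The class and the relation $\lea$ are invariant under isomorphisms, and $\lea$ is reflexive and antisymmetric. Note that a color computed from given rows is the same in any two basic structures $N \subseteq P$ that contain those rows and the column.

\emph{Transitivity.} Let $M \lea N \lea P$, $t \subseteq I^M$ and $b \in I^P \setminus I^M$. Choose rows in $M$. If $b \in I^N$, then $b$ is not exceptional for $t$ because $M \lea N$. If $b \notin I^N$, use $N \lea P$ and the fact that our rows lie in $N$.

\emph{Coherence.} If $M \subseteq N \lea P$ and $M \lea P$, then the conditions for $M \lea N$ are among those for $M \lea P$.

\emph{Chains.} Let $\langle M_i : i < \alpha \rangle$ be $\lea$-increasing with union $M$. Each torsor of $M$ is an increasing union of torsors for an increasing chain of groups, so $M$ is basic. Let $t \subseteq I^{M_i}$ and choose rows in $M_i$. Since $M_i \lea M_j$ for $j \ge i$, all points of $M$ exceptional for $t$ lie in $I^{M_i}$. There are therefore countably many. This shows that $M \in \K$ and $M_i \lea M$.

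Suppose also that $M_i \lea N$ for all $i$. Let $t \subseteq I^M$ and $b \in I^N \setminus I^M$. Pick $i$ with $t \subseteq I^{M_i}$. By Lemma \ref{color-lem}(\ref{color-3}), we may test $b$ using rows from $M_i$, and then it is not exceptional for $t$. Hence $M \lea N$.

\emph{L\"owenheim--Skolem.} Let $N \in \K$ and $A \subseteq N$. Fix a choice of rows $\bz$ in $N$. For $J \subseteq I^N$ infinite, let $N_J$ be the basic substructure consisting of $J$, $\fin{J}$, the orbits $z_{t,n} + \fin{J}$, and the sets $W_{t,b}$, for $t \subseteq J$ and $b \in J$. Each element of $N$ lies in $N_J$ as soon as $J$ contains a suitable finite set. So we can choose $J$ of size $|A| + \aleph_0$ such that $A \subseteq N_J$ and $J$ contains all points exceptional for its finite subsets. Then $N_J \in \K$ and $N_J \lea N$.
\end{proof}

\begin{prop}\label{ap-prop}
$\K$ has amalgamation in $\aleph_0$.
\end{prop}
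\begin{proof}
Let $M_0 \lea M_1, M_2$ be countable, with sets of points $I_0, I_1, I_2$. We may assume $I_1 \cap I_2 = I_0$. Choose origins in $M_0$ and extend this choice to $M_1$ and to $M_2$. Then $M_\ell = M(I_\ell, a^\ell)$, where $a^1$ and $a^2$ both extend $a^0$. We define $a$ on $I_1 \cup I_2$, extending $a^1$ and $a^2$.

Let $b \in I_2 \setminus I_0$. The colors $c_t(b)$ for $t \subseteq I_0$ are given by $a^2$, and they are admissible on each finite subset of $I_0$. So either all are $0$ or all are labels. We extend them to the remaining finite subsets of $I_1$. In the first case, use $0$. In the second case, give the singletons from $I_1 \setminus I_0$ pairwise distinct labels that are not used for singletons from $I_0$, and give the other new sets arbitrary labels. A homogeneous set with at least two elements is then contained in $I_0$, so the extension is admissible on each finite subset of $I_1$. Let the new $a_{t,b}$ be representatives of these colors.

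Treat $b \in I_1 \setminus I_0$ symmetrically, and set all remaining $a_{t,b}$ to zero. The structure $M(I_1 \cup I_2, a)$ is countable, hence in $\K$. By construction it is a $\lea$-extension of both $M_1$ and $M_2$.
\end{proof}

\section{The categoricity spectrum}\label{spectrum-sec}

\begin{defin}
$M \in \K$ is \emph{split} if for each $t$ there are only countably many $b$ with $c_t(b) \neq 0$.
\end{defin}

By Lemma \ref{color-lem}(\ref{color-2}), this does not depend on the choice of rows, so it is preserved by isomorphisms. The triangular argument in the next proof is the erasure mechanism behind \cite{oai-ch}.

\begin{lem}\label{split-lem}
In each infinite cardinal, $\K$ has exactly one split model up to isomorphism.
\end{lem}
\begin{proof}
The structure $M(I,0)$ is in $\K$ and is split. Its isomorphism type depends only on $|I|$. So it suffices to find, in a split $M$, origins at which all bits vanish. This can be done for each $t$ separately.

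Start with arbitrary $z_n \in Z_{t,n}$ and $w_b \in W_{t,b}$. List without repetition, as $b_0, b_1, \ldots$, the countably many $b$ with $c_t(b) \neq 0$. Put
\[
z_n' := z_n + \{b_k \mid k \le n \text{ and } e(z_n, w_{b_k}) = 1\}.
\]
Then $e(z_n', w_{b_k}) = 0$ whenever $n \ge k$. The other columns are unchanged and have color $0$. Hence for every $b$ the set $v_b := \{n \mid e(z_n', w_b) = 1\}$ is finite. The origins $z_n'$ and $w_b + v_b$ are as required.
\end{proof}

It remains to determine the cardinals in which a nonsplit model exists. For the upper bound we use the following consequence of finitely many applications of the Erd\H{o}s--Rado theorem.

\begin{fact}[\cite{erdos-rado}]\label{er-fact}
Let $\kappa$ be infinite, $n < \omega$, and $|Y| \ge \beth_\omega(\kappa)$. For any coloring of the nonempty subsets of $Y$ of size at most $n$ with at most $\kappa$ colors, there is $Y' \subseteq Y$ of size $\kappa$ on whose subsets the color depends only on the size.
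\end{fact}

\begin{lem}\label{upper-lem}
Every nonsplit $M \in \K$ has cardinality at most $\beth_\delta$.
\end{lem}
\begin{proof}
Fix a choice of rows. Pick $t_0$ and distinct points $b_\xi$, $\xi < \omega_1$, with $c_{t_0}(b_\xi) \neq 0$. For nonempty finite $s \subseteq I$, let
\[
F(s) := \langle c_s(b_\xi) : \xi < \omega_1 \rangle.
\]
There are at most $2^{\aleph_1}$ possible values of $F$. Define $g_s : \omega_1 \to \gamma$ by letting $g_s(\xi)$ be the tag of $c_s(b_\xi)$ if this color is a label, and $0$ otherwise. Note that $g_s$ is determined by $F(s)$.

Call an infinite $Y \subseteq I$ \emph{$m$-homogeneous} if $F(s)$ depends only on $|s|$, for nonempty $s \subseteq Y$ with $|s| \le 2^m$. In that case write $g_{Y,m}$ for the common value of $g_s$ on the subsets of $Y$ of size $2^m$.

\textbf{Claim 1.} If $Y$ is $(m+1)$-homogeneous, then $g_{Y,m+1} <^* g_{Y,m}$.

Take $u \subseteq u' \subseteq Y$ with $|u| = 2^m$ and $|u'| = 2^{m+1}$. For all but countably many $\xi$, the point $b_\xi$ is not exceptional for $u' \cup t_0$. For such a $\xi$, the function $s \mapsto c_s(b_\xi)$ is admissible on $u' \cup t_0$, is nonzero at $t_0$, and is homogeneous on $u'$. By Definition \ref{adm-def}, $g_{u'}(\xi) < g_u(\xi)$. This proves Claim 1.

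\textbf{Claim 2.} If $Y$ is $m$-homogeneous and $|Y| \ge \beth_{\omega \cdot (\alpha + 1)}$, then $\rk{g_{Y,m}} \ge \alpha$.

We argue by induction on $\alpha$, for all $m$ and $Y$ at once. Let $\beta < \alpha$ and $\kappa := \beth_{\omega \cdot (\beta + 1)}$. Then $\kappa \ge 2^{\aleph_1}$ and $\beth_\omega(\kappa) = \beth_{\omega \cdot (\beta + 2)} \le |Y|$. Fact \ref{er-fact} gives an $(m+1)$-homogeneous $Y' \subseteq Y$ of size $\kappa$. By Claim 1 and the induction hypothesis,
\[
\rk{g_{Y,m}} = \rk{g_{Y',m}} > \rk{g_{Y',m+1}} \ge \beta.
\]
As $\beta < \alpha$ was arbitrary, Claim 2 follows.

Now partition $I$ according to the value of $F(\{x\})$. An infinite piece $Y$ is $0$-homogeneous, and $\alpha := \rk{g_{Y,0}}$ is below $\delta$ since $g_{Y,0}$ takes values in $\gamma$. By Claim 2, $|Y| < \beth_{\omega \cdot (\alpha + 2)}$, which is below $\beth_\delta$ by Lemma \ref{delta-lem}. There are at most $2^{\aleph_1} \le \beth_\delta$ pieces, so $|I| \le \beth_\delta$.
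\end{proof}

For the lower bound we color the finite subsets of $X := V_\delta$. Since $\delta \ge \omega_1$, we have $|X| = \beth_\delta$. Let $\rho(x) < \delta$ denote the set-theoretic rank of $x \in X$.

Fix a well-ordering $\prec$ of $X$. For $u, u' \subseteq X$, write $u \prec u'$ if each element of $u$ precedes each element of $u'$. For $x \neq y$ in $X$, let $d(x,y)$ be the $\prec$-least element of $x \mathbin{\triangle} y$, and put $d(x,x) := x$. Define $D_j : [X]^{2^j} \to X$ by
\[
D_0(\{x\}) := x, \qquad D_{j+1}(u) := d(D_j(u^-), D_j(u^+)),
\]
where $u^- \prec u^+$ are the two halves of $u$.

\begin{defin}
The \emph{pattern} $P(s)$ of a nonempty finite $s \subseteq X$ records $|s|$ and the following data, with subsets of $s$ named by the positions of their elements in the $\prec$-enumeration of $s$:
\begin{enumerate}
\item for each $j$ and all $u, u' \in [s]^{2^j}$, whether $D_j(u) = D_j(u')$;
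\item for each $j$ and each $u \in [s]^{2^j}$, the ordinal $\rho(D_j(u))$.
\end{enumerate}
\end{defin}

There are at most $|\delta| \le 2^{\aleph_1}$ patterns. If $P$ is homogeneous on $s$ and $2^j \le |s|$, then $\rho(D_j(u))$ is the same for all $u \in [s]^{2^j}$. We denote this ordinal by $r_j(s)$.

\begin{lem}\label{descent-lem}
If $P$ is homogeneous on $s$ and $|s| = 2^{k+3}$, then $r_0(s) > r_1(s) > \cdots > r_k(s)$.
\end{lem}
\begin{proof}
We first show by induction on $j \le k$ that $D_j(u) \neq D_j(u')$ whenever $u \prec u'$ are in $[s]^{2^j}$. This is clear for $j = 0$. Assume it for some $j < k$, and suppose it fails for $j + 1$. All subsets of $s$ of size $2^{j+2}$ have the same pattern, so $D_{j+1}(u) = D_{j+1}(u')$ for \emph{all} $u \prec u'$ in $[s]^{2^{j+1}}$.

Choose $u_0 \prec \cdots \prec u_4$ in $[s]^{2^j}$ and put $y_i := D_j(u_i)$. The $y_i$ are pairwise distinct by the induction hypothesis. For $i < i' \le 2$,
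\[
d(y_i, y_{i'}) = D_{j+1}(u_i \cup u_{i'}) = D_{j+1}(u_3 \cup u_4).
\]
So one set belongs to all three of $y_0 \mathbin{\triangle} y_1$, $y_1 \mathbin{\triangle} y_2$ and $y_0 \mathbin{\triangle} y_2$. This is impossible, and the induction is complete.

Now let $j < k$ and $u \in [s]^{2^{j+1}}$. The sets $D_j(u^-)$ and $D_j(u^+)$ are distinct, so $D_{j+1}(u)$ is an element of one of them. Both have rank $r_j(s)$, hence $r_{j+1}(s) < r_j(s)$.
\end{proof}

\begin{lem}\label{lower-lem}
If $\aleph_1 \le \lambda \le \beth_\delta$, then $\K$ has a nonsplit model of cardinality $\lambda$.
\end{lem}
\begin{proof}
For each nonempty, finite, strictly decreasing sequence $\sigma$ of ordinals below $\delta$, we choose $g_\sigma : \omega_1 \to \gamma$ such that:
\begin{enumerate}
\item $\rk{g_\sigma}$ is the last entry of $\sigma$;
\item $g_{\sigma'} <^* g_\sigma$ whenever $\sigma'$ extends $\sigma$ by one entry.
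\end{enumerate}
This is done by recursion on the length, using the observation before Lemma \ref{rank-arith}.

Suppose that $s \subseteq X$ has size $2^m$ and $P$ is homogeneous on $s$. Let $\sigma(s)$ consist of the first $m + 1$ terms of
\[
r_0(s) + 3,\quad r_0(s) + 2,\quad r_0(s) + 1,\quad r_0(s),\quad r_1(s),\quad r_2(s),\ \ldots
\]
For $m \ge 3$ the last term is $r_{m-3}(s)$, so $\sigma(s)$ is strictly decreasing by Lemma \ref{descent-lem}. Its entries are below the limit ordinal $\delta$. Put $g_s := g_{\sigma(s)}$. For every other nonempty finite $s \subseteq X$, put $g_s := 0$.

If $u \subseteq u'$ have sizes $2^m$ and $2^{m+1}$ and $P$ is homogeneous on $u'$, then $\sigma(u')$ extends $\sigma(u)$ by one entry. Therefore
\begin{equation}\label{descent-eq}
g_{u'} <^* g_u.
\end{equation}

Assign distinct subsets $A_p \subseteq \omega_1$ to the patterns $p$. For each $\xi < \omega_1$, fix an injection $\iota_\xi : \mathcal{P}(\xi) \to \cont$. Choose $I \subseteq X$ of size $\lambda$ and distinct points $b_\xi \in I$, $\xi < \omega_1$. Using Notation \ref{coord-notation}, let $M = M(I,a)$ have the colors
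\[
c_s(b_\xi) = \bigl(\iota_\xi(A_{P(s)} \cap \xi),\ g_s(\xi)\bigr),
\]
and $c_s(b) = 0$ for all other $b \in I$.

We check that $M \in \K$. Fix a nonempty finite $t \subseteq I$. It has finitely many subsets, so all sufficiently large $\xi < \omega_1$ have two properties:
\begin{itemize}
\item subsets $s$ of $t$ with different patterns have different sets $A_{P(s)} \cap \xi$;
\item every instance of \eqref{descent-eq} with $u' \subseteq t$ holds at $\xi$.
\end{itemize}
For such a $\xi$, suppose that $s \mapsto c_s(b_\xi)$ is homogeneous on some $u' \subseteq t$ of size $2^{m+1}$. By the first property, $P$ is homogeneous on $u'$. By the second, $g_{u'}(\xi) < g_u(\xi)$ for each $u \subseteq u'$ of size $2^m$. Thus $b_\xi$ is not exceptional for $t$. Points with all colors $0$ are never exceptional, so $t$ has only countably many exceptional points.

Finally, $M$ is not split, because $c_s(b_\xi)$ is a label for every $s$ and every $\xi < \omega_1$.
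\end{proof}

\begin{thm}\label{main-thm}
Let $\omega_1 \le \gamma < \cont^+$ and $\omega \cdot \gamma = \gamma$. Then $\K^\gamma$ is an AEC with L\"owenheim--Skolem number $\aleph_0$ and amalgamation in $\aleph_0$. It is categorical in an infinite $\lambda$ if and only if $\lambda = \aleph_0$ or $\lambda > \beth_{\rk{\gamma}}$.
\end{thm}
\begin{proof}
The first assertion is Propositions \ref{aec-prop} and \ref{ap-prop}. Countable models are trivially split, and models of size greater than $\beth_\delta$ are split by Lemma \ref{upper-lem}. Lemma \ref{split-lem} gives categoricity in these cardinals. In every other infinite cardinal, Lemmas \ref{split-lem} and \ref{lower-lem} give a split model and a nonsplit model.
\end{proof}

\section{Consequences for the threshold}\label{threshold-sec}

We now apply Theorem \ref{main-thm} to known methods for computing the rank. The set-theoretic arguments are standard, and we include them because they are short. The first is a diagonalization.

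\begin{lem}\label{diag-lem}
If $\kappa$ is a cardinal of cofinality $\omega_1$, then $\rk{\kappa} \ge \kappa^+$.
\end{lem}
\begin{proof}
If $\kappa = \omega_1$, let $\kappa_\xi := \aleph_0$ for all $\xi < \omega_1$. Otherwise let $\langle \kappa_\xi : \xi < \omega_1 \rangle$ be an increasing sequence of infinite cardinals cofinal in $\kappa$. We build a $<^*$-increasing sequence of functions $f_\alpha \in \prod_{\xi} \kappa_\xi^+$, for $\alpha < \kappa^+$. Write $\alpha$ as an increasing union of sets $B_\xi$, $\xi < \omega_1$, with $|B_\xi| \le \kappa_\xi$. Let $f_\alpha(\xi) := \sup_{\beta \in B_\xi} (f_\beta(\xi) + 1)$. Then $f_\alpha$ takes values in $\kappa$ and has rank at least $\alpha$.
\end{proof}

\begin{thm}\label{cof-thm}
Assume $\cf(\cont) = \omega_1$, and let $\alpha < \cont^+ \cdot \cont^+$ be a nonzero ordinal. There is an AEC with L\"owenheim--Skolem number $\aleph_0$ and amalgamation in $\aleph_0$ which is categorical on a tail of cardinals but not in $\beth_\alpha$. In particular, Conjecture \ref{conj} fails.
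\end{thm}
\begin{proof}
By Lemmas \ref{rank-arith} and \ref{diag-lem} and induction on $\zeta$, we have $\rk{\cont \cdot \zeta} \ge \cont^+ \cdot \zeta$. Choose a nonzero $\zeta < \cont^+$ with $\alpha \le \cont^+ \cdot \zeta$. Apply Theorem \ref{main-thm} to $\gamma := \cont \cdot \zeta$.
\end{proof}

\begin{remark}
Over any model of ZFC, adding $\beth_{\omega_1}$ Cohen reals forces $\cf(\cont) = \omega_1$. If GCH fails at every infinite cardinal in the ground model, as in \cite{foreman-woodin}, it still does so in the extension. Hence Conjecture \ref{conj} can fail in a universe with no instance of GCH.

At the other extreme, assume GCH. Then amalgamation in all cardinals implies the conjecture \cite{spectrum}. Theorem \ref{cof-thm} shows that amalgamation and categoricity in $\LS(\K)$ do not.
\end{remark}

For Theorem \ref{abstract-thm-2} we use the class $\K^{\omega_1}$. It is defined from an injection of $\cont \times \omega_1$ into $\Gamma \setminus \{0\}$. In a cardinal-preserving extension with no new reals, the same injection defines an AEC with the same countable models and the same ordering between them. We regard it as the same class.

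Recall that \emph{Chang's conjecture} is equivalent to the following statement: for all large regular $\theta$ and all $x \in H(\theta)$, there is $N \prec (H(\theta), \in)$ with $x \in N$, $|N \cap \omega_2| = \aleph_1$ and $|N \cap \omega_1| = \aleph_0$. Silver showed from a large cardinal that it is consistent with CH (see \cite{kanamori}). The next lemma is essentially due to Galvin and Hajnal \cite{galvin-hajnal}.

\begin{lem}\label{chang-lem}
Chang's conjecture implies $\rk{\omega_1} = \omega_2$.
\end{lem}
\begin{proof}
By Lemma \ref{diag-lem}, it suffices to show that each $g : \omega_1 \to \omega_1$ has rank below $\omega_2$. Take $N$ as above with $g \in N$, and let $\xi := N \cap \omega_1$, a countable ordinal.

We claim that $f(\xi) \ge \otp(N \cap \rk{f})$ for all $f : \omega_1 \to \omega_1$ in $N$, by induction on $\rk{f}$. Let $\beta \in N \cap \rk{f}$. There is $f' : \omega_1 \to \omega_1$ in $N$ with $f' <^* f$ and $\rk{f'} = \beta$. The countable set on which $f' \ge f$ belongs to $N$, so it is contained in $\xi$. Hence $f(\xi) > f'(\xi) \ge \otp(N \cap \beta)$, and the claim follows.

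If $\rk{g} \ge \omega_2$, the claim gives $g(\xi) \ge \otp(N \cap \omega_2) \ge \omega_1$, a contradiction.
\end{proof}

In the other direction we use a version of Hechler's forcing on $\omega_1$; compare \cite{cummings-shelah}.

\begin{lem}\label{forcing-lem}
Assume CH and let $\nu$ be an ordinal. There is a countably closed $\aleph_2$-cc forcing which forces $\rk{\omega_1} \ge \nu$. If $|\nu| \le \aleph_2$, it has size at most $\aleph_2$.
\end{lem}
\begin{proof}
A condition is a function $p : a_p \times \xi_p \to \omega_1$, together with the countable set $a_p \subseteq \nu$ and the ordinal $\xi_p < \omega_1$. A condition $q$ is stronger than $p$ if $a_q \supseteq a_p$, $\xi_q \ge \xi_p$, $q \supseteq p$, and
\[
q(\alpha, \xi) < q(\beta, \xi) \quad \text{for all } \alpha < \beta \text{ in } a_p \text{ and } \xi \in [\xi_p, \xi_q).
\]
The union of a descending $\omega$-sequence is a lower bound for it. By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two with the same $\xi_p$ that agree on their common domain. Their union extends both, so the forcing is $\aleph_2$-cc. The bound on its size also follows from CH.

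Any ordinal below $\nu$ can be added to $a_p$, with arbitrary values. We can also increase $\xi_p$, by giving each $\alpha \in a_p$ the value $\otp(a_p \cap \alpha)$ at the new places. So the generic filter yields a $<^*$-increasing $\nu$-sequence of functions from $\omega_1$ to $\omega_1$.
\end{proof}

\begin{thm}\label{abs-thm}
Assume CH, so that $H_1 = \beth_{\omega_2}$, and let $\K := \K^{\omega_1}$.
\begin{enumerate}
\item\label{abs-1} If Chang's conjecture holds, then $\K$ is categorical in every $\lambda > H_1$.
\item\label{abs-2} For each ordinal $\nu \ge \omega_1$, there is a cardinal-preserving forcing extension with no new reals in which $\K$ is categorical on a tail of cardinals but not in $\beth_\nu$.
\item\label{abs-3} There is a forcing extension with the same reals, cardinals and continuum function in which $\K$ is not categorical in $H_1^+$.
\end{enumerate}
\end{thm}
\begin{proof}
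Part (\ref{abs-1}) follows from Theorem \ref{main-thm} and Lemma \ref{chang-lem}. For (\ref{abs-2}), force as in Lemma \ref{forcing-lem} and apply Theorem \ref{main-thm} in the extension.

For (\ref{abs-3}), take $\nu = \omega_2 + 1$. The forcing has size at most $\aleph_2$, so for $\kappa \ge \aleph_1$ there are at most $(\aleph_2^{\aleph_1})^\kappa = 2^\kappa$ nice names for subsets of $\kappa$. Thus the continuum function is preserved. In the extension, $H_1^+ \le \beth_{\omega_2 + 1} \le \beth_{\rk{\omega_1}}$, so Theorem \ref{main-thm} applies.
\end{proof}

This proves Theorem \ref{abstract-thm-2}. Part (\ref{abs-2}) shows, for example, that neither $\beth_{\cont^{++}}$ nor $\beth_{\cont^{+\omega}}$ is provably a threshold for AECs with countable L\"owenheim--Skolem number.

\begin{remark}\label{limit-rmk}
By Theorem \ref{main-thm}, $\K^\gamma$ violates Conjecture \ref{conj} exactly when $\rk{\gamma} \ge \cont^+$. By Lemma \ref{delta-lem}, this requires $2^{\aleph_0} < 2^{\aleph_1}$. So these classes cannot refute the conjecture in ZFC.
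\end{remark}

We do not know whether the Galvin--Hajnal rank is the only obstruction:

\begin{question}
Assume that $\rk{\gamma} < \cont^+$ for all $\gamma < \cont^+$. Does Conjecture \ref{conj} hold for all AECs with L\"owenheim--Skolem number $\aleph_0$?
\end{question}

\end{document}
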